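\documentclass[11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{A Two-Sided Entropy Bracket for Gradient Dynamics\\ in the Spherical $p$-Spin Model and Edwards' Hypothesis}
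\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the spherical pure $p$-spin Hamiltonian in dimension $N$, $p\ge3$, let $\cN$ be the number of small balls needed to hold half of the law, at fixed disorder, of the output of a gradient algorithm started at random. We prove the bracket $s_p-o(1)\le N^{-1}\log\cN\le\Sigma_\infty+o(1)$, where $\Sigma_\infty=\frac12\log(p-1)-\frac{p-2}{p}$ is the Kac--Rice complexity of the threshold states. The lower bound holds for every first-order algorithm with $o(\sqrt N)$ steps. The upper bound holds when the output approaches the threshold energy, as it does for low-temperature Langevin dynamics. The exponent $s_p$ depends neither on the algorithm nor on its running time: it is positive for every $p\ge3$, and $s_p=\Sigma_\infty-\frac18$ for $p$ large. Edwards' hypothesis, that the dynamics gives equal weights to the threshold states, predicts the exponent $\Sigma_\infty$. For large $p$ this prediction is therefore correct up to an additive $\frac18$, and it is exact to leading order as $p\to\infty$. Equality at fixed $p$ is left open.
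\end{abstract}

\section{Introduction}

Let $H$ be the Hamiltonian of the spherical pure $p$-spin model, $p\ge3$, on the unit sphere $\Sph^{N-1}$: the centered Gaussian polynomial with $\E[H(x)H(y)]=N^{-1}\langle x,y\rangle^p$. We maximize $H$, so its local maxima are the metastable states. Their mean number is $e^{N\Sigma_\infty+o(N)}$. It is dominated by the states at the threshold energy $E_\infty$, which is also the energy that low-temperature dynamics reaches from a random start. We ask how many of these states the dynamics uses when the disorder is fixed and only the starting point and the noise vary.

Edwards' hypothesis answers that it uses all of them, with equal weights. At exponential order, the law of the final state should then be spread over $e^{N\Sigma_\infty}$ places, and a random starting point should fall in a basin of volume $e^{-N\Sigma_\infty}$. The Kac--Rice formula counts the states but does not weigh them. A priori, an exponentially small family of atypical states could attract almost every trajectory, and that family could keep shrinking as the dynamics runs longer.

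Theorem~\ref{thm:main} limits how far this can go. No gradient algorithm concentrates its output on fewer than $e^{Ns_p}$ small balls, with an exponent that does not decrease with the running time. An algorithm that reaches the threshold needs at most $e^{N\Sigma_\infty}$ of them. For large $p$ the two exponents, both of order $\frac12\log p$, differ by $\frac18$.

\subsection{The threshold complexity and first-order algorithms}

For a subspace $K\subset\R^N$, $P_K$ is the orthogonal projection on $K$, and $\Sym^k(K)$ is the space of symmetric $k$-tensors over $K$, with the Euclidean norm $\|\cdot\|$ of $(\R^N)^{\otimes k}$. A tensor $f\in\Sym^k(\R^N)$ is also the polynomial $f(z)=\langle f,z^{\otimes k}\rangle$, extended to $z\in\C^N$ with the bilinear pairing. Let $J$ be the centered Gaussian vector of $\Sym^p(\R^N)$ with covariance $N^{-1}\mathrm{Id}$, and $H(x)=J(x)$. We write $J[\xi]\in\R^N$ for the contraction of $J$ with $\xi\in\Sym^{p-1}(\R^N)$, so that $\nabla H(x)=pJ[x^{\otimes(p-1)}]$. The gradient along the sphere is $G(x)=\nabla H(x)-pH(x)x$. Limits are taken as $N\to\infty$ at fixed $p$, unless stated otherwise, and ``with high probability'' means with probability tending to one. Constants $C$ never depend on $N$ or on the number of steps. The threshold energy and its complexity \cite[Theorem~2.5]{ABC} are
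\begin{equation}\label{eq:thr}
E_\infty=2\sqrt{\frac{p-1}{p}},\qquad \Sigma_\infty=\frac12\log(p-1)-\frac{p-2}{p}.
\end{equation}

A \emph{first-order algorithm with $n$ steps} builds vectors $v_1,\dots,v_n\in\R^N$. At step $u$ it either draws a \emph{seed} $v_u\sim N(0,I/N)$, independent of $J$ and of the past, or sets $v_u=\nabla H(y_u)$ for some $y_u\in\spn(v_1,\dots,v_{u-1})$. Its output is a unit vector $x\in\spn(v_1,\dots,v_n)$. The type of each step, the points $y_u$ and the output are measurable functions of the vectors already built. Gradient ascent from a uniform point, with any step sizes, is of this form, as are momentum methods and discretized Langevin dynamics. We always assume $n=o(\sqrt N)$.

Let $\pi_J$ be the conditional law of the output given $J$. For $\varepsilon>0$ and $a\in(0,1)$, put
\[
\cN(\varepsilon,a):=\min\Big\{k:\ \text{some union of $k$ closed balls of radius $\varepsilon$ has $\pi_J$-mass at least }a\Big\}.
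\]
Table~\ref{tab:exp} lists the exponents that bound $N^{-1}\log\cN(\varepsilon,a)$; there $p_0$ is an absolute constant.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
\textbf{Exponent} & \textbf{Range} & \textbf{Value}\\
\midrule
Upper bound, and Edwards' prediction & $p\ge3$ & $\Sigma_\infty=\frac12\log p-1+O(1/p)$\\
Lower bound & $3\le p<p_0$ & $s_p=1/1280$\\
Lower bound & $p\ge p_0$ & $s_p=\Sigma_\infty-1/8$\\
\bottomrule
\end{tabular}
\caption{The two ends of the bracket. The last two rows define $s_p$.}
\label{tab:exp}
\end{table}

\subsection{The main result}

\begin{theorem}[Entropy bracket]\label{thm:main}
Let $p\ge3$, $0<\varepsilon<1/(2\sqrt p)$, $a\in(0,1)$ and $\delta>0$.
\begin{itemize}
\item[(i)] For every first-order algorithm, with high probability,
\[
N^{-1}\log\cN(\varepsilon,a)\;\ge\;s_p-\delta .
\]
\item[(ii)] There is $\eta_0=\eta_0(p,\varepsilon,\delta)>0$ such that, for every first-order algorithm whose output satisfies $H(x)\ge E_\infty-\eta_0$ with high probability, one has with high probability
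\[
N^{-1}\log\cN(\varepsilon,a)\;\le\;\Sigma_\infty+\delta .
\]
\end{itemize}
\end{theorem}

For gradient ascent the only seed is the starting point, and $\pi_J(\Delta)$ is the normalized volume of the set of starting points sent to $\Delta$. The first corollary is thus a bracket on the volume of a typical basin, at resolution $\varepsilon$.

\begin{corollary}[Volumes of basins]\label{cor:basin}
In the setting of Theorem~\ref{thm:main}, partition the sphere, measurably in $J$, into countably many cells of diameter at most $2\varepsilon$, and let $\Delta(x)$ be the cell of the output. Then $\pi_J(\Delta(x))\le e^{-N(s_p-\delta)}$ with high probability. Under the hypothesis of \textup{(ii)} the partition can be chosen so that, with high probability, also $\pi_J(\Delta(x))\ge e^{-N(\Sigma_\infty+2\delta)}$.
\end{corollary}

The second corollary concerns the gradient flow $\dot x_t=G(x_t)$ and the Langevin dynamics
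\begin{equation}\label{eq:langevin}
\dd x_t=\Big(\beta G(x_t)-\frac{N-1}{2N}x_t\Big)\dd t+N^{-1/2}P_{x_t^\perp}\,\dd B_t ,
\end{equation}
both started from a uniform point. Here $\cN(\varepsilon,a)$ refers to the law of $x_t$ given $J$.

\begin{corollary}[Continuous time]\label{cor:langevin}
Let $p,\varepsilon,a,\delta$ be as above. The lower bound \textup{(i)} holds at every fixed time for the gradient flow, and for \eqref{eq:langevin} at every $\beta$. There are $\beta_0$ and $t_0$ such that, for all fixed $\beta\ge\beta_0$ and $t\ge t_0$, the dynamics \eqref{eq:langevin} satisfies with high probability
\[
s_p-\delta\;\le\;N^{-1}\log\cN(\varepsilon,a)\;\le\;\Sigma_\infty+\delta .
\]
\end{corollary}

\begin{remark}[What is not proved]
The theorem falls short of Edwards' equality. A gap of $\frac18$ remains for large $p$, and for $p=3$ the two exponents are $1/1280$ and $0.0132$. We have not computed $p_0$. The statements concern $o(\sqrt N)$ steps and a fixed resolution, not the exact basins at infinite time. For noiseless dynamics, reaching the threshold remains a hypothesis of part (ii).
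\end{remark}

\paragraph{Strategy.} The lower bound is a second-moment estimate. We run the algorithm twice on the same disorder and bound the probability that the two explored subspaces $K$ and $K'$ nearly intersect. Given the first run, $J$ has a nonzero mean $h$, which attracts the second run. Since $\|h\|^2$ grows linearly with the number of steps, a bound in terms of $\|h\|$ degenerates with time. Three facts avoid this. First, the polynomial $h$ is bounded by $E_\infty+o(1)$ on the \emph{complex} unit sphere, whatever the algorithm (Section~\ref{sec:revealed}). Second, the part of $h$ that the second run can see is a complex Gaussian average of $h$ and $\nabla h$. It is therefore controlled by one number, the log-determinant $L$ of the principal angles between $K$ and $K'$ (Section~\ref{sec:pull}). Third, $L$ is a sum of increments with Beta laws when the runs do not interact. Stopping when $L$ first crosses a level $L_*$ leads to a one-dimensional integral, which is evaluated explicitly (Section~\ref{sec:collision}). The upper bound is a volume count of the approximate critical points at the threshold (Section~\ref{sec:upper}).

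\subsection{Related work}

The flat measure over blocked states was proposed for powders by Edwards and Oakeshott \cite{EO}. In the spherical $p$-spin model the threshold energy comes from Cugliandolo and Kurchan \cite{CK} and the complexity from Crisanti and Sommers \cite{CS}. The physics arguments for the flat measure in mean field \cite{FV,BKLS,BK} compare macroscopic observables and effective temperatures. Barrat, Kurchan, Loreto and Sellitto \cite{BKLS} point out that the correspondence has only been checked, and ask for an argument that derives it. Basin sizes were studied non-rigorously for spherical models by Chandra and Ioffe \cite{CI}, and numerically for sphere packings by Martiniani et al.\ \cite{MSRCF}. For mixed models, simulations \cite{FFR} indicate that the final state depends on the initial condition.

On the rigorous side, the mean complexity is due to Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC}. Subag \cite{Subag17} and Subag and Zeitouni \cite{SZ} computed its second moment, the static counterpart of our two-run estimate. Subag \cite{Subag21} gave an algorithm that reaches $E_\infty$, Huang and Sellke \cite{HS1,HS2} showed that Lipschitz algorithms do not exceed it, and Sellke \cite{Sellke} proved that low-temperature Langevin dynamics attains it. These results locate the energy of the output. Concentration of measure also shows that two runs of a Lipschitz algorithm rarely meet, but with an exponent that deteriorates with the Lipschitz constant, hence with time. We know of no earlier lower bound on the entropy of the output that is uniform in the running time.

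Several tools below are borrowed. Conditioning on adaptive Gaussian queries is Bolthausen's technique \cite{Bolthausen}. Likelihood ratios along such queries were used for spiked matrices by Simchowitz, El Alaoui and Recht \cite{SER}. Lemma~\ref{lem:hardy} is a version, for complex points, of the Cauchy--Schwarz bound that gives the value of incremental message passing in El Alaoui, Montanari and Sellke \cite{AMS}. The closest precedent for Proposition~\ref{prop:cover} is the control of approximate critical points by annealed counts in \cite{HS3}.

\section{The revealed tensor and its norm on the complex sphere}\label{sec:revealed}

\subsection{The exploration}

For $w\in\R^N$ and $\xi\in\Sym^{p-1}(\R^N)$, let $w\vee\xi$ be $\sqrt p$ times the symmetrization of $w\otimes\xi$. Then $\langle J,w\vee\xi\rangle=\sqrt p\,\langle J[\xi],w\rangle$, and
\begin{equation}\label{eq:iso}
\langle w\vee\xi,w'\vee\xi'\rangle=\langle w,w'\rangle\langle\xi,\xi'\rangle\qquad\text{if }\xi,\xi'\in\Sym^{p-1}(K)\text{ and }w,w'\perp K .
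\end{equation}
In that case $w\vee\xi$ is also orthogonal to $\Sym^p(K)$. For subspaces, $\vee$ denotes the span of these products.

To a run of the algorithm we attach subspaces $K_u$ of dimension $u$, starting from $K_0=\{0\}$. At a seed step, put $\xi_u=0$ and $g_u=P_{K_{u-1}^\perp}v_u$. At a gradient step, apply Gram--Schmidt to $y_u^{\otimes(p-1)}$ against the earlier $\xi_v$. This gives a unit tensor $\xi_u\in\Sym^{p-1}(K_{u-1})$, and we put $g_u=\sqrt p\,P_{K_{u-1}^\perp}J[\xi_u]$. If the Gram--Schmidt residual vanishes, then $v_u$ is already known and lies in $K_{u-1}$; we draw instead an extra seed, which the algorithm ignores. In all cases
\[
e_u=g_u/|g_u|,\qquad K_u=K_{u-1}\oplus\R e_u ,
\]
and $v_1,\dots,v_u\in K_u$ by induction. Let $\cF_u$ be generated by the seeds and the vectors $J[\xi_v]$ up to step $u$. The part of $J$ that has been read is its projection on $V_u=\sum_{v\le u}\R^N\vee\xi_v$. Splitting $\R^N=K_{u-1}\oplus K_{u-1}^\perp$ and using \eqref{eq:iso}, we get an orthogonal decomposition
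\begin{equation}\label{eq:split}
V_u=V_{u-1}\oplus A_u\oplus B_u,\qquad A_u=K_{u-1}^\perp\vee\xi_u,\qquad B_u\subset\Sym^p(K_{u-1}),\qquad\dim B_u\le n .
\end{equation}
The spaces $A_u$ and $B_u$ are $\cF_{u-1}$-measurable, and $P_{A_u}J=g_u\vee\xi_u$. Put
\[
h:=P_{V_n}J=\sum_{u\le n}g_u\vee\xi_u+r,\qquad r:=\sum_{u\le n}P_{B_u}J .
\]
Then $h\in\Sym^p(K_n)$. With $\eta:=(n^2/N)^{1/4}\to0$, call the run \emph{typical} on the event
\[
\cG:=\Big\{\max_{u\le n}\big||g_u|-1\big|\le\eta,\ \|r\|\le\eta\Big\}.
\]

\begin{lemma}[Conditional laws]\label{lem:cond}
Given $\cF_{u-1}$, the vectors $g_u$ and $P_{B_u}J$ are independent and centered Gaussian, with covariances $P_{K_{u-1}^\perp}/N$ and $P_{B_u}/N$. Given $\cF_n$, $J$ has the law of $h+P_{V_n^\perp}\widetilde J$, where $\widetilde J$ is an independent copy of $J$. Moreover $\PP(\cG)\to1$.
\end{lemma}

\begin{proof}
By induction, given $\cF_{u-1}$ the projection of $J$ on $V_{u-1}^\perp$ is an isotropic Gaussian vector. Step $u$ reads its components on the known orthogonal subspaces $A_u$ and $B_u$, and these are independent of each other and of the remaining component. This proves the first two claims. Since $N|g_u|^2$ is chi-square with $N-u+1$ degrees of freedom and $\E\|r\|^2\le n^2/N=\eta^4$, Chebyshev's and Markov's inequalities give $\PP(\cG^c)\le Cn/(N\eta^2)+\eta^2\to0$.
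\end{proof}

\subsection{A bound at complex points}

\begin{lemma}\label{lem:hardy}
On $\cG$, $|h(z)|\le\big((1+\eta)E_\infty+\eta\big)|z|^p$ for every $z\in\C^N$. In particular $|h(z)|\le2|z|^p$ when $N$ is large.
\end{lemma}

\begin{proof}
Let $|z|=1$, $z_u=\langle e_u,z\rangle$, $q_u=\sum_{v\le u}|z_v|^2$ and $\varphi(q)=\sqrt{(p-1)q^{p-2}}$. The nonzero $\xi_v$, $v\le u$, are orthonormal in $\Sym^{p-1}(K_{u-1})$, so Bessel's inequality gives $\sum_{v\le u}|\xi_v(z)|^2\le q_{u-1}^{p-1}$. The measure $\nu=\sum_u|\xi_u(z)|^2\delta_{q_{u-1}}$ therefore satisfies $\nu([0,q])\le q^{p-1}$. If $q_{u-1}=0$ then $\xi_u(z)=0$, and otherwise
\[
2|z_u|\,|\xi_u(z)|\;\le\;\varphi(q_{u-1})\,(q_u-q_{u-1})+\frac{|\xi_u(z)|^2}{\varphi(q_{u-1})}.
\]
The first terms form a lower Riemann sum of the increasing function $\varphi$. By Lemma~\ref{lem:layer}, the second terms add up to at most $\int_0^1(p-1)q^{p-2}\varphi(q)^{-1}\dd q=\int_0^1\varphi$. Hence $\sum_u|z_u||\xi_u(z)|\le\int_0^1\varphi=E_\infty/\sqrt p$. To conclude, use $(g_u\vee\xi_u)(z)=\sqrt p\,|g_u|\,z_u\,\xi_u(z)$ and $|r(z)|\le\|r\|$.
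\end{proof}

\section{The attraction between two runs}\label{sec:pull}

For subspaces $K,K'$, let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $T=P_KP_{K'}|_K$, which are the squared cosines of the principal angles, and put
\[
L(K,K'):=-\sum_j\log(1-t_j),\qquad W(K'):=\R^N\vee\Sym^{p-1}(K').
\]
Gradient calls at points of $K'$ read $J$ only on $W(K')$. Let $S_k(t)$ be the complete homogeneous symmetric polynomial of degree $k$, so that $\sum_kS_k(t)\zeta^k=\prod_j(1-t_j\zeta)^{-1}$, and let
\[
D_k(t):=\sum_j(1-t_j)\,t_j\,\partial_jS_k(t),\qquad
\Psi(t):=4S_p(t)+16.8\,S_{p-1}(t)+5.6\,\frac{p}{p-1}\,D_{p-1}(t).
\]

\subsection{A complex Gaussian representation}

\begin{lemma}\label{lem:visible}
If $f\in\Sym^p(K)$ satisfies $|f(z)|\le2|z|^p$ on $\C^N$, then $\|P_{W(K')}f\|^2\le\Psi(t)$.
\end{lemma}

\begin{proof}
$\bullet$ On symmetric tensors, $P_{W(K')}$ is the sum of $P_{K'}^{\otimes p}$ and of the $p$ products with one factor $I-P_{K'}$ and $p-1$ factors $P_{K'}$. Hence
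\[
\|P_{W(K')}f\|^2=\langle f,T^{\otimes p}f\rangle+p\,\big\langle f,\big((I-T)\otimes T^{\otimes(p-1)}\big)f\big\rangle .
\]
Let $z$ be a circular complex Gaussian vector in the complexification of $K$, with $\E zz^*=T$. By Wick's formula, $\E\,z^{\otimes k}(z^{\otimes k})^*$ acts on symmetric tensors as $k!\,T^{\otimes k}$. With $M:=(I-T)^{1/2}$ and $\nabla f(z)=pf[z^{\otimes(p-1)}]$, this gives
\begin{equation}\label{eq:rep}
\|P_{W(K')}f\|^2=\frac1{p!}\,\E\big[\,|f(z)|^2+|M\nabla f(z)|^2\,\big].
\end{equation}

$\bullet$ Fix $z\ne0$ and $w=Mv$ with $v$ a complex unit vector. Write $w=\alpha z+w_\perp$, with $w_\perp$ Hermitian-orthogonal to $z$. Then $|w_\perp|\le1$, $|\alpha|\le|Mz|/|z|^2$, and $\partial_wf(z)=p\alpha f(z)+\partial_{w_\perp}f(z)$ by Euler's identity. Apply Parseval's identity to $\zeta\mapsto f(z+\zeta w_\perp)$ on the circle $|\zeta|^2=|z|^2/(3p)$:
\[
|f(z)|^2+\frac{|z|^2}{3p}\,|\partial_{w_\perp}f(z)|^2\;\le\;4\Big(1+\frac1{3p}\Big)^p|z|^{2p}\;\le\;5.6\,|z|^{2p}.
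\]
The Cauchy--Schwarz inequality and a supremum over $v$ yield
\[
|M\nabla f(z)|^2\;\le\;5.6\,\big(p^2|Mz|^2|z|^{2p-4}+3p\,|z|^{2p-2}\big).
\]

$\bullet$ In an eigenbasis of $T$, $|z|^2=\sum_jt_j\chi_j$ with $\chi_j$ independent standard exponential variables. So $\E|z|^{2k}=k!\,S_k(t)$. Differentiating in $t_j$ at $k=p-1$ gives $\E|Mz|^2|z|^{2p-4}=(p-2)!\,D_{p-1}(t)$. Substitute these moments and $|f(z)|^2\le4|z|^{2p}$ in \eqref{eq:rep}.
\end{proof}

\subsection{Reduction to the log-determinant}

Let $L_*>0$, $\kappa\in(0,1)$, and let $Q$ be a nondecreasing $C^1$ function on $[0,L_*]$. Call $(L_*,Q,\kappa)$ \emph{admissible} if, for every finite sequence $t$ in $[0,1)$ with $L=-\sum_j\log(1-t_j)\le L_*$,
\[
\Psi(t)\le Q(L)\qquad\text{and}\qquad S_{p-1}(t)\le\kappa .
\]
The number of angles does not enter this condition, which is why the running time drops out.

\begin{lemma}[Two admissible triples]\label{lem:adm}
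\textup{(a)} For every $p\ge3$, the triple $L_*=1/160$, $Q(L)=38L^2$, $\kappa=L_*^2$ is admissible.

\textup{(b)} For $p$ large enough, the following triple is admissible:
\[
L_*=\log\frac p6,\qquad Q(L)=(6\varrho+21)e^{-\varrho}+\frac1p\quad\text{with }\varrho=pe^{-L},\qquad\kappa=\frac1{400}.
\]
\end{lemma}

\begin{proof}
(a) Since $\sum_jt_j\le L$, we have $S_k\le L^k$, and $D_k\le kS_k$ by Euler's identity. For $L\le\frac12$ this gives $\Psi\le(20.8+5.6p)\,2^{3-p}L^2\le38L^2$ and $S_{p-1}\le L^2$. Part (b) is proved in Appendix~\ref{app:deferred}.
\end{proof}

The first run also lowers the variance of what the second run reads. The next lemma, proved in Appendix~\ref{app:deferred}, bounds that effect.

\begin{lemma}[Loss of variance]\label{lem:det}
Suppose that $\dim K,\dim K'\le n$, $L(K,K')\le L_*$ and $S_{p-1}(t)\le\kappa<1$. With $W=W(K)$, $W'=W(K')$ and $C=C(p,L_*)$,
\[
\det\big(I-P_{W'}P_WP_{W'}\big)\;\ge\;(1-\kappa)^Ne^{-Cn^2}.
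\]
\end{lemma}

\section{The collision bound and the proof of Theorem~\ref{thm:main}(i)}\label{sec:collision}

Run the algorithm twice on the same $J$, with independent seeds. Primes refer to the second run.

\subsection{A first-passage estimate}

\begin{proposition}[Collision bound]\label{prop:coll}
Let $(L_*,Q,\kappa)$ be admissible and let $\lambda:[0,L_*]\to(0,1)$ be continuous and nondecreasing. Then
\[
\PP\big(\{L(K_n,K'_n)\ge L_*\}\cap\cG\cap\cG'\big)\;\le\;e^{-Ns+o(N)},
\]
where
\begin{equation}\label{eq:s}
2s=\int_0^{L_*}(1-\lambda)\,\dd L-\Big(\frac1{\lambda(0)}-1\Big)Q(0)-\int_0^{L_*}\Big(\frac1\lambda-1\Big)Q'\,\dd L+\log(1-\kappa).
\end{equation}
\end{proposition}

\begin{proof}
Condition on the whole first run, assumed typical, and write $K=K_n$ and $V=V_n$. All the estimates are uniform in that run. Put $L_u=L(K,K'_u)$, and let $\tau$ be the first $u$ with $L_u\ge L_*$. Since $e^{-L_u}$ is the Gram determinant of $(e_1,\dots,e_n,e'_1,\dots,e'_u)$, we have for $u\le\tau$
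\[
\ell_u:=L_u-L_{u-1}=-\log\dist(e'_u,K+K'_{u-1})^2 .
\]
It suffices to bound the probability of $\{\tau=m\}\cap\cG'$ for each $m\le n$.

$\bullet$ \emph{Change of measure.} By Lemma~\ref{lem:cond}, the second run reads the tensor $h+P_{V^\perp}\widetilde J$. Let $\PP^0$ be the law of a second run that reads $\widetilde J$ instead. Each space $A'_u\oplus B'_u$ is determined by the earlier steps. The product of the successive conditional densities is therefore the Gaussian density of $h'_m:=P_{V'_m}J$, computed as if $V'_m$ were fixed. Under $\PP^0$ this is the density of $N(0,I/N)$ on $V'_m$. Under $\PP$ it is that of $N(P_{V'_m}h,(I-\mathcal C)/N)$, with $\mathcal C=P_{V'_m}P_VP_{V'_m}$. The seeds have the same law in both cases.

Now $V\subset W(K)$ and $V'_m\subset W(K'_{m-1})$, and $L_{m-1}<L_*$ on $\{\tau\ge m\}$. By interlacing and Lemma~\ref{lem:det}, $\det(I-\mathcal C)\ge(1-\kappa)^Ne^{-Cn^2}$ on that event. Using $(I-\mathcal C)^{-1}\succeq I$ in the exponent, the likelihood ratio up to step $m$ is at most
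\begin{equation}\label{eq:LR}
(1-\kappa)^{-N/2}e^{Cn^2}\exp\Big(N\langle h,h'_m\rangle-\frac N2\|P_{V'_m}h\|^2\Big).
\end{equation}
By \eqref{eq:split}, the last factor equals $\prod_{u\le m}Z_u\exp\big(N\langle b_u,g'_u\rangle-\frac N2|b_u|^2\big)$, where
\[
b_u=\sqrt p\,P_{(K'_{u-1})^\perp}\,h[\xi'_u],\qquad Z_u=\exp\Big(N\langle h,P_{B'_u}J\rangle-\frac N2\|P_{B'_u}h\|^2\Big).
\]

$\bullet$ \emph{The drift.} Since $h[\xi'_u]\in K$, the vector $b_u$ lies in $K+K'_{u-1}$. The projection of $e'_u$ on that space has squared norm $1-e^{-\ell_u}\le\ell_u$. With $\lambda_u:=\lambda(L_{u-1})$, we obtain on $\cG'$
\begin{equation}\label{eq:amgm}
2\langle b_u,g'_u\rangle-|b_u|^2\;\le\;2(1+\eta)|b_u|\sqrt{\ell_u}-|b_u|^2\;\le\;\lambda_u\ell_u+\Big(\frac{(1+\eta)^2}{\lambda_u}-1\Big)|b_u|^2 .
\end{equation}
The spaces $A'_v$, $v\le u$, are orthogonal subspaces of $W(K'_{u-1})$, and $|b_v|=\|P_{A'_v}h\|$. Lemmas~\ref{lem:hardy} and~\ref{lem:visible} and admissibility give
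\[
\sum_{v\le u}|b_v|^2\;\le\;\|P_{W(K'_{u-1})}h\|^2\;\le\;Q(L_{u-1})\qquad(u\le m).
\]
Lemma~\ref{lem:layer}, applied to $\sum_{u\le m}|b_u|^2\delta_{L_{u-1}}$ and to the nonincreasing weight $1/\lambda-1$, then shows that the last terms of \eqref{eq:amgm} add up to at most
\[
I+o(1),\qquad I:=\Big(\frac1{\lambda(0)}-1\Big)Q(0)+\int_0^{L_*}\Big(\frac1\lambda-1\Big)Q'\,\dd L .
\]
Fix $\theta\in(\lambda(L_*),1)$. The function $\theta-\lambda$ is positive and nonincreasing, and $L_m\ge L_*$ on $\{\tau=m\}$. Hence
\[
\sum_{u\le m}\lambda_u\ell_u\;\le\;\theta\sum_{u\le m}\ell_u-\int_0^{L_*}(\theta-\lambda)\,\dd L .
\]

$\bullet$ \emph{The cost of the angles.} Under $\PP^0$ and given the past, $Z_u$ has mean one and is independent of $e'_u$, which is uniform on the unit sphere of $(K'_{u-1})^\perp$. On $\{\tau\ge u\}$ the space $K+K'_{u-1}$ meets $(K'_{u-1})^\perp$ in dimension $n$. By Lemma~\ref{lem:beta}, the conditional mean of $Z_ue^{N\theta\ell_u/2}$ is at most $e^{Cn}$, so that
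\[
\E^0\Big[\mathbf 1\{\tau\ge m\}\prod_{u\le m}Z_u\,e^{N\theta\ell_u/2}\Big]\;\le\;e^{Cn^2}.
\]
Combining this with \eqref{eq:LR} and the two previous bounds, and using $n^2=o(N)$,
\[
\frac2N\log\PP\big(\{\tau=m\}\cap\cG'\big)\;\le\;-\log(1-\kappa)+I-\int_0^{L_*}(\theta-\lambda)\,\dd L+o(1).
\]
Sum over $m\le n$ and let $\theta\to1$.
\end{proof}

\subsection{The two exponents}

\begin{lemma}\label{lem:values}
With the triple \textup{(a)} of Lemma~\ref{lem:adm} one can take $s\ge1/1280$ in \eqref{eq:s}. With the triple \textup{(b)} and $p$ large enough one can take $s\ge\Sigma_\infty-\frac18$.
\end{lemma}

\begin{proof}
For (a) take $\lambda=\frac12$. Then $2s\ge\frac12L_*-38L_*^2-2L_*^2=1/640$.

For (b), $Q'(L)=\varrho(6\varrho+15)e^{-\varrho}$. This is decreasing in $\varrho\ge6$, hence increasing in $L$, and it is at most $306e^{-6}<0.76$. Take $\lambda=\max(\sqrt{Q'},p^{-1/2})$. Then $\lambda\le\sqrt{Q'}+p^{-1/2}$, $Q'/\lambda\le\sqrt{Q'}$ and $Q(0)/\lambda(0)=O(p^{-1/2})$. So, as $p\to\infty$,
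\[
2s\;\ge\;L_*-2\int_0^{L_*}\sqrt{Q'}\,\dd L+\int_0^{L_*}Q'\,\dd L-\log\frac{400}{399}-o(1).
\]
Since $\dd L=-\dd\varrho/\varrho$, the two integrals are
\[
\int_6^p\sqrt{6+15/\varrho}\;e^{-\varrho/2}\,\dd\varrho\;\le\;2\sqrt{8.5}\,e^{-3}<0.2904
\qquad\text{and}\qquad 57e^{-6}-o(1)>0.1412-o(1).
\]
With $\log6<1.7918$ and $\log(400/399)<0.0026$, we get $2s\ge\log p-2.234-o(1)$. Since $2\Sigma_\infty=\log p-2+o(1)$, this is $s\ge\Sigma_\infty-0.117-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $\pi^0_J(\cdot)=\PP(\{x\in\cdot\}\cap\cG\mid J)$, and put
\[
\mathrm{Col}:=\pi^0_J\otimes\pi^0_J\big\{|x-x'|\le2\varepsilon\big\}.
\]
If two outputs satisfy $|x-x'|\le2\varepsilon$, then $1-t_1\le\dist(x,K'_n)^2\le4\varepsilon^2<1/p$. Hence $L(K_n,K'_n)\ge\log p$, which exceeds $L_*$ for both triples. The two runs are independent given $J$, so Proposition~\ref{prop:coll} and Lemma~\ref{lem:values} give
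\begin{equation}\label{eq:col}
\E\,\mathrm{Col}\le e^{-Ns_p+o(N)} .
\end{equation}
With high probability, $\PP(\cG^c\mid J)\le a/2$ and $\mathrm{Col}\le e^{-N(s_p-\delta/2)}$. If then $k$ balls of radius $\varepsilon$ have total $\pi_J$-mass at least $a$, their union has $\pi^0_J$-mass at least $a/2$. Splitting it into $k$ disjoint pieces, one in each ball, the Cauchy--Schwarz inequality gives $\mathrm{Col}\ge a^2/(4k)$. Thus $k\ge e^{N(s_p-\delta)}$ for $N$ large.
\end{proof}

\section{The threshold set and the proof of Theorem~\ref{thm:main}(ii)}\label{sec:upper}

\subsection{Covering the approximate critical points}

For $x\in\Sph^{N-1}$, let $\Lambda_x$ be the restriction to $x^\perp$ of the quadratic form $\nabla^2H(x)-pE_\infty I$. Let $\mu$ be the semicircle law on $[-2pE_\infty,0]$.

\begin{lemma}[Uniform estimates]\label{lem:unif}
With high probability, the derivatives of $H$ of order at most three have operator norm at most $C(p)$ on $\{|x|\le2\}$. For every Lipschitz function $\psi$, $\sup_{x\in\Sph^{N-1}}|N^{-1}\tr\psi(\Lambda_x)-\int\psi\,\dd\mu|\to0$ in probability.
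\end{lemma}

\begin{proof}
The first claim is \cite[Proposition~2.3]{HS1}. The second follows as in \cite[Lemma~3]{Subag21}. At a fixed $x$, the matrix $\Lambda_x+pE_\infty I$ is a GOE matrix with off-diagonal variance $p(p-1)/N$, and $2\sqrt{p(p-1)}=pE_\infty$. The statistic $N^{-1}\tr\psi(\Lambda_x)$ is $(C/N)$-Lipschitz in the underlying standard Gaussian variables, so a fixed deviation from its mean has probability at most $e^{-cN^2}$. By the first claim it is also $C$-Lipschitz in $x$. A union bound over a net of size $e^{CN}$ concludes.
\end{proof}

\begin{proposition}\label{prop:cover}
For all $\varepsilon,\delta>0$ there is $\eta_1>0$ such that, with high probability, the set
\[
\mathcal A:=\big\{x\in\Sph^{N-1}:\ |H(x)-E_\infty|<\eta_1,\ |G(x)|<\eta_1\big\}
\]
is covered by at most $e^{N(\Sigma_\infty+\delta)}$ closed balls of radius $\varepsilon$.
\end{proposition}

\begin{proof}
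Fix a small $\delta_1>0$. Since $\int\log|s|\,\mu(\dd s)=\frac12\log(p(p-1))+\frac12$, we can choose $\gamma>0$ with
\[
\Omega:=\frac12\int\log(s^2+\gamma^2)\,\mu(\dd s)\;\le\;\frac12\log(p(p-1))+\frac12+\delta_1 .
\]
For $x\in\mathcal A$ and a small $\rho\in(0,1)$, put $\Gamma_x=(\Lambda_x^2+\gamma^2)^{1/2}$ and
\[
\mathcal E_x=\big\{\sqrt{1-|v|^2}\,x+v:\ v\perp x,\ |\Gamma_xv|\le\rho\big\}.
\]
In this set $|v|\le\rho/\gamma$ and $|\Lambda_xv|\le\rho$. The derivative of $G$ at $x$ in the direction $v$ is
\[
\Lambda_xv+p\,(E_\infty-H(x))\,v-\langle G(x),v\rangle\,x .
\]
By Lemma~\ref{lem:unif} and Taylor's formula, every $y\in\mathcal E_x$ satisfies $|G(y)|\le\rho+\omega$ and $H(y)\ge E_\infty-\omega$, with $\omega=C(\eta_1+\rho^2/\gamma^2)$. Choose $\rho$ and then $\eta_1$ so that $2\rho/\gamma<\varepsilon/2$ and $\omega\le\delta_1\rho$. Then $\mathcal E_x$ lies in the open ball of radius $\varepsilon/2$ about $x$, and in
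\[
\mathcal U:=\big\{y\in\Sph^{N-1}:\ |G(y)|\le(1+\delta_1)\rho,\ H(y)\ge E_\infty-\delta_1\big\}.
\]

Let $\sigma$ be the uniform probability on the sphere. The area of $\mathcal E_x$ is at least the volume of its projection on $x^\perp$, an ellipsoid. By Lemma~\ref{lem:unif}, uniformly in $x$,
\[
\sigma(\mathcal E_x)\;\ge\;e^{o(N)}\rho^{N-1}/\det\Gamma_x\;=\;\exp\big(N\log\rho-N\Omega+o(N)\big).
\]
At a fixed $y$, $H(y)\sim N(0,1/N)$ and $G(y)\sim N(0,pI_{N-1}/N)$ are independent. Bounding the density of $G(y)$ by its maximum,
\[
\frac1N\log\E\,\sigma(\mathcal U)\;\le\;\log\big((1+\delta_1)\rho\big)+\frac12-\frac12\log p-\frac12(E_\infty-\delta_1)^2+o(1).
\]
Select greedily, from a fixed dense sequence, points of $\mathcal A$ at mutual distances greater than $\varepsilon$. The closed balls of radius $\varepsilon$ about them cover the open set $\mathcal A$, and their sets $\mathcal E_x$ are disjoint subsets of $\mathcal U$. By Markov's inequality, their number is with high probability at most
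\[
\exp\Big(N\Big[\tfrac12\log(p-1)+1-\tfrac12E_\infty^2+C\delta_1\Big]\Big)=e^{N(\Sigma_\infty+C\delta_1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Extend the algorithm by gradient calls at its output $x$ and at the normalization $x^+$ of $x+cG(x)$, where $c=c(p)>0$ is small. Then $x^{\otimes p}$ and $(x^+)^{\otimes p}$ belong to $V_{n+2}$, so $H=h$ at both points, with $h$ the revealed tensor of the extended run. By Lemma~\ref{lem:hardy}, both values are at most $E_\infty+o(1)$ with high probability. By Lemma~\ref{lem:unif} and Taylor's formula, $H(x^+)\ge H(x)+\frac c2|G(x)|^2$. Hence $H(x)\ge E_\infty-\eta_0$ implies $|G(x)|^2\le2\eta_0/c+o(1)$. For $\eta_0$ small enough, $x\in\mathcal A$ with high probability, that is $\pi_J(\mathcal A)\to1$ in probability. Proposition~\ref{prop:cover} concludes.
\end{proof}

\subsection{Basins and continuous time}

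\begin{proof}[Proof of Corollary~\ref{cor:basin}]
The cells with $\pi_J(\Delta)>2\pi^0_J(\Delta)$ have total $\pi_J$-mass at most $2\PP(\cG^c\mid J)$. Among the other cells, those with $\pi_J(\Delta)>e^{-N(s_p-\delta)}$ have total $\pi_J$-mass at most
\[
e^{N(s_p-\delta)}\sum_\Delta4\,\pi^0_J(\Delta)^2\;\le\;4\,e^{N(s_p-\delta)}\,\mathrm{Col}.
\]
Both bounds tend to zero in probability, by Lemma~\ref{lem:cond} and \eqref{eq:col}. For the second claim, make the balls of Proposition~\ref{prop:cover} disjoint and complete them to a partition. Those of mass less than $e^{-N(\Sigma_\infty+2\delta)}$ have total mass at most $e^{-N\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:langevin}]
Put $F(y)=\beta\big(\nabla H(y)-\langle y,\nabla H(y)\rangle y\big)-y/2$. By Lemma~\ref{lem:unif}, $F$ is bounded and Lipschitz on $\{|y|\le2\}$, uniformly in $N$, with high probability. By Doob's inequality, $x_s=x_0+\int_0^sF(x_u)\,\dd u+N^{-1/2}B_s+o(1)$ in probability, uniformly on $[0,t]$. Fix a mesh $\tau$ dividing $t$. The Euler scheme
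\[
y_0=x_0,\qquad y_{j+1}=y_j+\tau F(y_j)+N^{-1/2}\big(B_{(j+1)\tau}-B_{j\tau}\big),
\]
normalized at the last step, is a first-order algorithm with a bounded number of steps. With high probability, $N^{-1/2}|B_s-B_{j\tau}|\le2\sqrt\tau$ on every interval of the mesh. For $\tau$ small, Gronwall's lemma then places the output within $\rho=C(p,\beta,t)\sqrt\tau$ of $x_t$. The same holds for the gradient flow, without the noise. Writing $\cN'$ for the covering numbers of the scheme, we have with high probability
\[
\cN'\big(\varepsilon+\rho,\tfrac a2\big)\;\le\;\cN(\varepsilon,a)\;\le\;\cN'\big(\varepsilon-\rho,\tfrac{1+a}2\big).
\]
The lower bound follows from Theorem~\ref{thm:main}(i) with $\tau$ small. For the upper bound we use \cite[Theorem~1.1]{Sellke}: for every $\eta'>0$ there are $\beta_0$ and $t_0$ such that, for fixed $\beta\ge\beta_0$ and $t\ge t_0$, the solution of \eqref{eq:langevin} satisfies $H(x_t)\ge E_\infty-\eta'$ with high probability. Take $\eta'=\frac12\eta_0(p,\varepsilon/2,\delta)$. For $\tau$ small, the scheme satisfies the hypothesis of Theorem~\ref{thm:main}(ii) at radius $\varepsilon/2\le\varepsilon-\rho$.
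\end{proof}

\appendix

\section{Deferred proofs}\label{app:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:adm}\textup{(b)}]
Here $o(1)$ refers to $p\to\infty$ and is uniform in $t$. Order the $t_j$ decreasingly and put $d_j=1-t_j$, so that $\varrho=p\prod_jd_j\ge6$. Let $k\in\{p-1,p\}$.

$\bullet$ \emph{Case $d_1\ge p^{-2/3}$.} For $\zeta=1+d_1/2$ we have $1-t_j\zeta\ge d_j(1-t_j/2)\ge d_j^{3/2}$. The generating function gives
\[
S_k\;\le\;\zeta^{-k}\prod_jd_j^{-3/2}\;\le\;p^{3/2}\exp\big(-kp^{-2/3}/3\big).
\]
Since $D_k\le kS_k$, both $\Psi$ and $S_{p-1}$ are at most $1/p$ for $p$ large.

$\bullet$ \emph{Case $d_1<p^{-2/3}$.} Put $A=\prod_{j\ge2}d_j^{-1}\ge1$, so that $pd_1=\varrho A$ and $A\le p^{1/3}$. Then $d_j\ge p^{-1/3}$ for $j\ge2$, and $\sum_{j\ge2}t_j\le\log A\le\log p$. For $j\ge2$ put $r_j=t_j/t_1$. Then
\[
1-r_j=d_j\Big(1-\frac{t_jd_1}{t_1d_j}\Big)\ge d_j\big(1-2t_jp^{-1/3}\big),
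\qquad\text{hence}\qquad
A':=\prod_{j\ge2}\frac1{1-r_j}\le(1+o(1))A .
\]
We have $S_k=t_1^k\sum_{|\alpha|\le k}r^\alpha$, the sum being over multi-indices $\alpha=(\alpha_j)_{j\ge2}$. Dropping the restriction on $|\alpha|$,
\[
S_k\le t_1^kA',\qquad d_1t_1\partial_1S_k\le kd_1t_1^kA',\qquad
d_jt_j\partial_jS_k\le t_1^kA'\,\frac{d_jr_j}{1-r_j}\le(1+o(1))\,t_1^kA'\,t_j\quad(j\ge2).
\]
Also $t_1^k\le e^{-(p-1)d_1}=(1+o(1))e^{-\varrho A}$. Therefore
\[
S_{p-1}\le(1+o(1))\,Ae^{-\varrho A},\qquad
\Psi\le(1+o(1))\,A\big(20.8+5.6\,\varrho A+5.6\log A\big)e^{-\varrho A}.
\]
The logarithmic derivatives in $A\ge1$ of these two functions are at most $2-\varrho<0$, so both are largest at $A=1$. This gives $S_{p-1}\le(1+o(1))e^{-6}$ and $\Psi\le(1+o(1))(5.6\varrho+20.8)e^{-\varrho}$. Finally $e^{-6}<1/400$, and $6\varrho+21\ge1.04\,(5.6\varrho+20.8)$ for $\varrho\ge6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
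Since $L(K,K')$ is finite, $K\cap K'=\{0\}$. Let $F=K+K'$. We have
\[
W=\big(F^\perp\vee\Sym^{p-1}(K)\big)\oplus\big(F\vee\Sym^{p-1}(K)\big),
\]
and likewise for $W'$. The first summands are orthogonal to $\Sym^p(F)$, which contains the second ones, so the determinant is a product of two factors.

$\bullet$ By \eqref{eq:iso}, the squared cosines between the first summands are the monomials $t^\alpha$ of degree $p-1$, each repeated $\dim F^\perp$ times. Their factor is at least $\prod_\alpha(1-t^\alpha)^N\ge(1-S_{p-1}(t))^N\ge(1-\kappa)^N$.

$\bullet$ On $F^{\otimes p}$, let $P_i$ be the projection that acts as the identity in slot $i$ and as $P_K$ in the other slots. Let $\widehat W$ be the sum of the ranges of $P_1,\dots,P_p$. Define $P'_i$ and $\widehat W'$ in the same way from $K'$. The second summands lie in $\widehat W$ and $\widehat W'$, so by interlacing it suffices to treat this pair. The $P_i$ commute, whence $P_{\widehat W}\preceq\sum_iP_i$. With $\tr T\le L_*$,
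\[
\tr\big(P_{\widehat W}P_{\widehat W'}\big)\le\sum_{i,j}\tr(P_iP'_j)\le2np\,L_*^{p-1}+n^2p(p-1)L_*^{p-2}\le Cn^2 .
\]
It remains to show that $\|P_{\widehat W}P_{\widehat W'}\|\le c_0$ for some $c_0=c_0(p,L_*)<1$; the second factor is then at least $\exp(-Cn^2/(1-c_0^2))$.

$\bullet$ By the theory of principal angles, $F$ is an orthogonal sum of subspaces $F_j$ of two kinds. Each is either a line contained in one of $K,K'$ and orthogonal to the other, or a plane spanned by unit vectors of $K$ and $K'$ with squared inner product at most $1-e^{-L_*}$. The spaces $\widehat W$ and $\widehat W'$ split along the blocks $F_{j_1}\otimes\dots\otimes F_{j_p}$. In a block, take the basis of words in these unit vectors. Then $\widehat W$ is spanned by the words with at most one letter from $K'$, and $\widehat W'$ by those with at most one letter from $K$. As $p\ge3$, the two sets of words are disjoint, and the two spaces meet only at $0$. There are finitely many types of block, and each depends continuously on at most $p$ angles ranging over a compact set. This gives $c_0<1$.
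\end{proof}

\section{Technical lemmas}

\begin{lemma}[Monotone weights]\label{lem:layer}
Let $\nu$ be a measure on $[0,b]$ with $\nu([0,s])\le Q(s)$ for all $s$, where $Q$ is $C^1$ and nondecreasing. If $w:[0,b]\to[0,\infty]$ is nonincreasing, then $\int w\,\dd\nu\le w(0)Q(0)+\int_0^bwQ'$, with the convention $\infty\cdot0=0$.
\end{lemma}

\begin{proof}
For $c>0$ the set $\{w>c\}$ is empty, or an interval that contains $0$ and has some right endpoint $s$. In the second case its $\nu$-mass is at most $Q(s)$, which is its mass under $Q(0)\delta_0+Q'(s)\,\dd s$. Integrate over $c$.
\end{proof}

\begin{lemma}[A negative moment]\label{lem:beta}
Let $e$ be uniform on the unit sphere of a Euclidean space of dimension $d\in[N-n,N]$, and let $F$ be a subspace of dimension $n=o(N)$. For fixed $\theta\in(0,1)$ and $N$ large, $\E\,\dist(e,F)^{-\theta N}\le e^{C(\theta)n}$.
\end{lemma}

\begin{proof}
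The variable $\dist(e,F)^2$ has the Beta law with parameters $\alpha=(d-n)/2$ and $n/2$. With $b=\theta N/2$, the logarithm of the moment is
\[
\log\frac{\Gamma(\alpha-b)\,\Gamma(\alpha+n/2)}{\Gamma(\alpha)\,\Gamma(\alpha-b+n/2)}=\int_0^{n/2}\!\!\int_{\alpha-b}^{\alpha}(\log\Gamma)''(s+u)\,\dd s\,\dd u\;\le\;\frac{nb}{\alpha-b},
\]
because $(\log\Gamma)''(s)\le2/s$ for $s\ge1$. For $N$ large, $\alpha-b\ge(1-\theta)N/4$.
\end{proof}

\end{document}
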